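\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Pc}{\mathcal{P}_{\mathrm{cont}}}
\newcommand{\cI}{\mathcal{I}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\allowdisplaybreaks

\begin{document}

\title{A short proof of efficiency for cross-fitted estimators\\ of functional dependence}
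\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dette and Han recently proved that cross-fitted one-step estimators are semiparametrically efficient for two families of measures of functional dependence, both of which contain Chatterjee's coefficient. We give a short proof that treats the two families by one argument. Each measure is the mean of a convex function of a conditional expectation on triples of observations, and each estimator is an empirical mean of tangent lines to that function. Pathwise differentiability then follows from a two-sided inequality, and asymptotic linearity from elementary second-moment bounds. The proof needs only a Lipschitz first derivative where three continuous derivatives were assumed before, and it bounds the remainder in finite samples, uniformly over the model.
\end{abstract}

\noindent\textbf{Keywords}: functional dependence, efficient influence function, cross-fitting, variational representation, stability.

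\section{Introduction}

How far a response $Y$ is determined by a covariate $X$ can be expressed on a scale that runs from $0$, for independence, to $1$, for $Y$ a measurable function of $X$. Measures of this kind were proposed by \citet{Tru11} and \citet{DSS13}, and became widely used through the rank- and graph-based estimators of \citet{Cha21} and \citet{AC21}. Replacing the square in the Dette--Siburg--Stoimenov measure by a convex function $\phi$ leads to two larger families, $\xi_\phi$ and $\Lambda_\phi$ \citep{ALFT26,AF25}.

The efficiency theory of these measures is recent. For the quadratic measure, \citet{KLRN25} found the efficient influence function (EIF), and \citet{NLLC26} constructed an efficient rank estimator for scalar $X$. For general $\phi$ and multivariate $X$, \citet{DH26} built one-step estimators by cross-fitting \citep{CCD18}. Their main result, Theorem~5.3, states that these estimators are efficient whenever the conditional distribution function is estimated at rate $o_\P(n^{-1/4})$.

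Their proof, the only one we know, has two parts, and each part is carried out once for each family. The first identifies the EIF. It differentiates conditional distribution functions along bounded scores, and reaches general submodels through a uniform Hellinger estimate and Taylor expansions. The second linearizes the estimator. It computes Hoeffding projections at an arbitrary first-stage estimate and compares them with the projections at the truth. For $\xi_\phi$ it also expands the estimator in the empirical distribution function, which is not cross-fitted. This step introduces a further kernel and uses the third derivative of $\phi$.

In this paper we prove the same theorem, including the identification of the EIF, without these steps. For three independent observations, put $W=\ind(Y_1\le Y_3)-\ind(Y_2\le Y_3)$. Up to a constant, both measures equal
\[
\E\,\phi\{\E(W\mid V)\}=\max_{G}\ \E\big[\phi(G)+\phi'(G)(W-G)\big],
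\]
where $G$ ranges over $[-1,1]$-valued functions of $V$. The choice $V=(X_1,Y_3)$ gives $\xi_\phi$, and $V=(X_1,X_2,Y_3)$ gives $\Lambda_\phi$. The right-hand side can be differentiated without differentiating its maximizer, which yields the EIF. Moreover, on each fold the estimators of \citet{DH26} are \emph{exactly} the empirical version of the expectation on the right, at an estimated maximizer. Their bias is therefore quadratic. Finally, one observation moves the estimated maximizer by $O(1/n)$, so the empirical distribution function needs no separate treatment.

The tools are known ones. The tangent-line representation goes back to \citet{Sav71} and underlies the divergence estimators of \citet{NWJ10}; efficient estimation of smooth functions of a conditional mean was studied by \citet{DG13}. The envelope argument is that of \citet{Dan66}. Its role in semiparametric theory appears in \citet{New94} and in \citet{WGSC23}, who prove efficiency for maximized criteria under high-level conditions. Orthogonal corrections for pairwise functionals are developed by \citet{ET26}. Our stability lemma adapts to kernels of order three the second-moment method of \citet{BE02}, \citet{FV18} and \citet{BKZ20}. Its key identity is the double centering that \citet{CSA22} use in debiased machine learning, following work on cross-validation such as \citet{BBJM20}. What we add is the common representation of the two measures and of their estimators, which lets these tools apply directly.

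\paragraph*{Paper organization.} Section~\ref{sec:review} fixes terminology and states two moment bounds. Section~\ref{sec:measures} gives the representation and the EIFs, and Section~\ref{sec:estimation} contains the efficiency theorem. Section~\ref{sec:discussion} comments on its scope. All proofs are in Section~\ref{sec:proofs}.

\section{Semiparametric efficiency and third-order averages}
\label{sec:review}

\subsection{Basic setup}

An observation is $Z=(X,Y)\sim\P$, with $X\in\R^d$ and $Y\in\R$. We write $\P f=\int f\dd\P$, and $L^2_0(\P)$ for the square-integrable functions with $\P f=0$. The model $\Pc$ consists of all laws under which $Y$ has a continuous distribution function.

A path $(\P_\epsilon)$ in $\Pc$ through $\P=\P_0$ is \emph{regular with score} $s\in L_0^2(\P)$ if its densities satisfy $(\sqrt{p_\epsilon}-\sqrt p)/\epsilon\to s\sqrt p/2$ in $L^2$. Every bounded $s\in L_0^2(\P)$ is the score of the path $(1+\epsilon s)\P$, which stays in $\Pc$. Hence the tangent space is $L_0^2(\P)$. A parameter $\theta$ is therefore \emph{differentiable at $\P$ with EIF} $\widetilde\theta_\P\in L_0^2(\P)$ if, along every regular path,
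\[
\theta(\P_\epsilon)-\theta(\P)=\epsilon\,\P(\widetilde\theta_\P s)+o(\epsilon).
\]
An estimator $T_n$ is \emph{efficient at $\P$} if, for every regular path and every $t\in\R$, the law of $\sqrt n\{T_n-\theta(\P_{t/\sqrt n})\}$ under $\P_{t/\sqrt n}^{\otimes n}$ converges weakly to $N(0,\P\widetilde\theta_\P^2)$. The following standard criterion is the only result that we quote without proof.

\begin{proposition}[Lemma 25.23 of \citealp{vdV98}]
\label{prop:vdv}
If $\theta$ is differentiable at $\P$ with EIF $\widetilde\theta_\P$, then $T_n$ is efficient at $\P$ if and only if
$T_n-\theta(\P)=n^{-1}\sum_{i=1}^n\widetilde\theta_\P(Z_i)+o_\P(n^{-1/2})$.
\end{proposition}

\subsection{Two moment bounds}

A \emph{kernel} is a measurable function of a triple $(z_1,z_2,z_3)$, not necessarily symmetric. Let $Z_1,\ldots,Z_m$ be independent with law $\P$, and let $\PP_m$ be their empirical measure. We write $\P^3$ and $\PP_m^3$ for the threefold products, so that $\PP_m^3h=m^{-3}\sum_{i,j,p}h(Z_i,Z_j,Z_p)$. For a bounded kernel $h$, let $h_j(z)$ be the integral of $h$ with its $j$th argument fixed at $z$ and the other two drawn from $\P$. Set
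\begin{equation}
\label{eq:pi}
\pi_h:=h_1+h_2+h_3-3\P^3h\in L_0^2(\P).
\end{equation}
The first bound is the classical one of \citet{Hoe48}.

\begin{lemma}[Fixed kernels]
\label{lem:fixed}
If $|h|\le b$, then $\E\big|(\PP_m^3-\P^3)h-\PP_m\pi_h\big|\le C_0b/m$ for an absolute constant $C_0$.
\end{lemma}

In the second bound the kernel may depend on the sample. Then $\P^3g$ denotes integration over $(z_1,z_2,z_3)$ with the sample held fixed.

\begin{lemma}[Stable kernels]
\label{lem:stable}
Let $g$ be a kernel that depends measurably on $Z_1,\ldots,Z_m$. Suppose that $|g|\le b$, and that replacing one observation changes $g$ by at most $b/m$ at every point. Then, with $\sigma^2:=\E\,\P^3g^2$,
\[
\E\big|(\PP_m^3-\P^3)g\big|\le\frac{3\sigma}{\sqrt m}+\frac{18b}{m}.
\]
\end{lemma}

\section{Regression-based measures of dependence}
\label{sec:measures}

Let $F$ be the distribution function of $Y$, and fix a jointly measurable, $[0,1]$-valued version of $Q_t(x)=\P(Y\le t\mid X=x)$. Throughout, $\phi:[-1,1]\to\R$ is continuously differentiable, convex and strictly convex at zero, with $\phi(0)=0$. Let $Z_1,Z_2,Z_3$ be independent copies of $Z$.

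\begin{definition}[\citealp{ALFT26,AF25}]
For $\P\in\Pc$,
\[
\xi_\phi(\P):=\frac{\E\,\phi\{Q_{Y_3}(X_1)-F(Y_3)\}}{\alpha_\phi},
\qquad
\Lambda_\phi(\P):=\frac{\E\,\phi\{Q_{Y_3}(X_1)-Q_{Y_3}(X_2)\}}{\beta_\phi},
\]
where $\alpha_\phi:=\E\,\phi\{\ind(Y_1\le Y_3)-F(Y_3)\}$ and $\beta_\phi:=\E\,\phi\{\ind(Y_1\le Y_3)-\ind(Y_2\le Y_3)\}$.
\end{definition}

Given $Y_3$, the two indicators are independent Bernoulli variables with mean $F(Y_3)$, and $F(Y_3)$ is uniform. Thus, with $\psi(u):=\phi(u)+\phi(-u)$, we have $\alpha_\phi=\int_0^1(1-u)\psi(u)\dd u$ and $\beta_\phi=\psi(1)/6$. These constants are positive and do not depend on $\P$. For $\phi(u)=u^2$, both measures equal the population version $\xi$ of Chatterjee's coefficient.

We treat the two families together. Define the kernel
\[
W:=\ind(y_1\le y_3)-\ind(y_2\le y_3),
\]
and let $(\theta,c,V,D)$ be either row of the following table:
\begin{equation}
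\label{eq:table}
\begin{array}{cccc}
\theta & c & V & D\\ \hline
\xi_\phi & \alpha_\phi & (x_1,y_3) & Q_{y_3}(x_1)-F(y_3)\\
\Lambda_\phi & \beta_\phi & (x_1,x_2,y_3) & Q_{y_3}(x_1)-Q_{y_3}(x_2).
\end{array}
\end{equation}
In both rows, the independence of the three observations gives, under $\P^3$,
\begin{equation}
\label{eq:cond}
D=\E(W\mid V),\qquad c\,\theta(\P)=\P^3\phi(D).
\end{equation}
For $a,w\in[-1,1]$, let
\[
\ell(a,w):=\phi(a)+\phi'(a)(w-a)
\]
be the tangent to $\phi$ at $a$, evaluated at $w$. The kernel that governs the whole analysis is
\[
h:=\ell(D,W).
\]

\begin{proposition}[Variational representation]
\label{prop:var}
For $\P\in\Pc$ and every measurable function $G$ of $V$ with values in $[-1,1]$,
\begin{equation}
\label{eq:max}
\P^3\ell(G,W)\le\P^3h=c\,\theta(\P).
\end{equation}
If $\phi'$ is Lipschitz with constant $L$, then also, for all $a,a',w\in[-1,1]$,
\begin{equation}
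\label{eq:lip}
\big|\P^3\{\ell(G,W)-h\}\big|\le\frac L2\,\P^3(G-D)^2,
\qquad
|\ell(a,w)-\ell(a',w)|\le2L|a-a'|.
\end{equation}
\end{proposition}

The inequality \eqref{eq:max} is enough to find the EIF. The next result is Theorem~4.1 of \citet{DH26}, under the same hypotheses.

\begin{theorem}[EIFs]
\label{thm:eif}
Both $\xi_\phi$ and $\Lambda_\phi$ are differentiable at every $\P\in\Pc$, with EIF
\[
\widetilde\theta_\P=\pi_h/c .
\]
Explicitly, with $z=(x,y)$, $\Delta_t(x):=Q_t(x)-F(t)$ and $e_t(z):=\ind(y\le t)-Q_t(x)$,
\begin{align*}
\alpha_\phi\widetilde\xi_{\phi,\P}(z)
={}&\int\big[\phi\{\Delta_t(x)\}+\phi'\{\Delta_t(x)\}e_t(z)\big]\dd\P_Y(t)\\
&-\iint\phi'\{\Delta_t(u)\}\{\ind(y\le t)-F(t)\}\dd\P_X(u)\dd\P_Y(t)\\
&+\int\phi\{\Delta_y(u)\}\dd\P_X(u)-2\alpha_\phi\xi_\phi(\P),\\
\beta_\phi\widetilde\Lambda_{\phi,\P}(z)
={}&\iint\big[\psi\{Q_t(x)-Q_t(u)\}+\psi'\{Q_t(x)-Q_t(u)\}e_t(z)\big]\dd\P_X(u)\dd\P_Y(t)\\
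&+\iint\phi\{Q_y(u)-Q_y(v)\}\dd\P_X(u)\dd\P_X(v)-3\beta_\phi\Lambda_\phi(\P).
\end{align*}
\end{theorem}

\section{Estimation of regression-based measures of dependence}
\label{sec:estimation}

\subsection{The cross-fitted estimators}

Split $\{1,\ldots,n\}$ into deterministic, nonempty folds $\cI_1,\ldots,\cI_K$ of sizes $n_1,\ldots,n_K$. Let $\PP_{n,k}$ be the empirical measure of fold $k$, let $\widehat F_k$ be the empirical distribution function of its responses, and let $\widehat Q_{k,t}(x)$ be an estimate of $Q_t(x)$. For $i,p\in\cI_k$, abbreviate
\[
q_{ip}:=\widehat Q_{k,Y_p}(X_i),\qquad
f_p:=\widehat F_k(Y_p),\qquad
e_{ip}:=\ind(Y_i\le Y_p)-q_{ip}.
\]
Written as sums, the estimators of \citet[Section~5.2]{DH26} are
\[
\widehat\theta_n:=\frac1c\sum_{k=1}^K\frac{n_k}{n}\widehat M_k,
\]
where $\widehat M_k$ is, for $\xi_\phi$ and $\Lambda_\phi$ respectively,
\begin{align*}
\widehat M_k^\xi&:=\frac1{n_k^2}\sum_{i,p\in\cI_k}\big[\phi(q_{ip}-f_p)+\phi'(q_{ip}-f_p)\,e_{ip}\big],\\
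\widehat M_k^\Lambda&:=\frac1{n_k^3}\sum_{i,j,p\in\cI_k}\big[\phi(q_{ip}-q_{jp})+\{\phi'(q_{ip}-q_{jp})-\phi'(q_{jp}-q_{ip})\}\,e_{ip}\big].
\end{align*}
These two expressions are instances of one formula. Let $\widehat D_k$ be the kernel $D$ of \eqref{eq:table} with $(\widehat Q_k,\widehat F_k)$ in place of $(Q,F)$.

\begin{proposition}[The estimators as averages of tangents]
\label{prop:est}
For both families, $\widehat M_k=\PP_{n,k}^3\,\ell(\widehat D_k,W)$.
\end{proposition}

\subsection{Efficiency theory}

\begin{assumption}[Sampling and smoothness]
\label{ass:smooth}
The observations $Z_1,\ldots,Z_n$ are independent with common law $\P\in\Pc$. The function $\phi$ is as in Section~\ref{sec:measures}, and $\phi'$ is Lipschitz on $[-1,1]$.
\end{assumption}

\begin{assumption}[First stage]
\label{ass:first}
For each $k$, the estimate $\widehat Q_{k,t}(x)$ takes values in $[0,1]$ and is a measurable function of $(t,x)$ and of the observations outside $\cI_k$.
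\end{assumption}

The first-stage errors and the remainder of interest are
\begin{gather*}
\rho_k^2:=\iint\{\widehat Q_{k,t}(x)-Q_t(x)\}^2\dd\P_X(x)\dd\P_Y(t),\qquad r_n:=\max_k\rho_k,\\
R_n:=\widehat\theta_n-\theta(\P)-\frac1n\sum_{i=1}^n\widetilde\theta_\P(Z_i).
\end{gather*}

\begin{theorem}[Efficiency]
\label{thm:main}
Under Assumptions~\ref{ass:smooth} and~\ref{ass:first}, the following hold for $\theta\in\{\xi_\phi,\Lambda_\phi\}$.
\begin{enumerate}[itemsep=0ex,label=(\roman*)]
\item There is a constant $C$, depending only on $\phi$, such that $\E|R_n|\le C(\max_k\E\rho_k^2+K/n)$.
\item If $K$ is fixed, then $R_n=O_\P(r_n^2+1/n)$.
\item If $K$ is fixed and $r_n=o_\P(n^{-1/4})$, then $R_n=o_\P(n^{-1/2})$ and $\widehat\theta_n$ is efficient at $\P$.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) contain Theorem~5.3 of \citet{DH26}. That theorem assumes in addition that $\phi\in C^3([-1,1])$ and that $\min_kn_k/n$ stays bounded away from zero. Its remainder $O_\P(r_n^2+r_n/\sqrt n+1/n)$ has the same order as the one in (ii).

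For Chatterjee's coefficient, \citet{DH26} also propose the estimator
\[
\widehat\xi_n^{\,\mathrm{eff}}:=\frac6n\sum_{k=1}^K\frac1{n_k}\sum_{i,p\in\cI_k}\big\{2q_{ip}\ind(Y_i\le Y_p)-q_{ip}^2\big\}-2.
\]
It needs no separate analysis, and their Corollary~5.1 follows at once.

\begin{corollary}[Chatterjee's coefficient]
\label{cor:xi}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:first} hold with $\phi(u)=u^2$, and take $\theta=\xi_\phi$. Then $0\le\widehat\xi_n^{\,\mathrm{eff}}-\widehat\theta_n\le4K/n$ almost surely. Hence Theorem~\ref{thm:main} also holds for $\widehat\xi_n^{\,\mathrm{eff}}$.
\end{corollary}

\section{Discussion}
\label{sec:discussion}

\paragraph*{Smoothness.} The estimator is never expanded in $\widehat F_k$, and only the projection of the fixed kernel $h$ is ever taken. This is why a Lipschitz derivative suffices. Theorem~\ref{thm:main} accordingly covers Huber's function and $\phi(u)=|u|^p$ for $2<p\le3$, which are not of class $C^3$. It does not cover $|u|^p$ for $1\le p<2$.

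\paragraph*{Uniformity and the number of folds.} The constant in Theorem~\ref{thm:main}(i) does not depend on $\P$, on the dimension of $X$, or on the folds. The linear expansion therefore holds uniformly over any set of laws on which $\max_k\E\rho_k^2=o(n^{-1/2})$ uniformly. Under this rate, $K$ may also grow, provided that $K=o(\sqrt n)$.

\paragraph*{Scope.} Our subject is the efficiency theorem and the EIF calculation on which it rests. \citet{DH26} also compare the efficiency bound with the variances of the rank- and graph-based estimators. That comparison is a separate result, which we neither use nor reprove.

\section{Proofs}
\label{sec:proofs}

For an index triple $I=(i,j,p)$ we write $Z_I=(Z_i,Z_j,Z_p)$. For a signed measure $\nu$ we write $\|\nu\|=\sup_{|f|\le1}|\nu f|$.

\subsection{Proofs for Section~\ref{sec:review}}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
The quantity to be bounded is $\PP_m^3f$, where $f:=h-h_1(z_1)-h_2(z_2)-h_3(z_3)+2\P^3h$. We have $|f|\le6b$, and the integral of $f$ over any two of its arguments is zero. If $I$ and $J$ together use at least five different indices, then one of the two triples has distinct entries, at least two of which are absent from the other. Integrating out these two observations gives $\E f(Z_I)f(Z_J)=0$. Only $O(m^4)$ of the $m^6$ pairs $(I,J)$ remain, so $\E(\PP_m^3f)^2=O(b^2/m^2)$.
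\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
The bound is trivial for $m<3$. Let $I$ and $J$ range over triples of distinct indices, and let $\E_I$ denote integration over $Z_I$. Define the kernel $g_I$ by $g_I(z_1,z_2,z_3):=\E_I\{g(z_1,z_2,z_3)\}$. It does not depend on $Z_I$, it satisfies $|g_I-g|\le3b/m$, and $\E\,\P^3g_I^2\le\sigma^2$ by Jensen's inequality. Hence
\[
u_I:=g_I(Z_I)-\P^3g_I\qquad\text{satisfies}\qquad\E_Iu_I=0,\qquad\E u_I^2\le\sigma^2,
\]
and replacing one observation outside $I$ changes $u_I$ by at most $2b/m$.

Let $\bar u$ be the average of the $u_I$. Triples with a repeated index make up a fraction at most $3/m$ of all triples, so averaging over the other triples changes $\PP_m^3g$ by at most $6b/m$. Passing from $g$ to $g_I$ costs another $6b/m$. Thus $|(\PP_m^3-\P^3)g-\bar u|\le12b/m$.

If $I$ and $J$ are disjoint, then
\[
\E u_Iu_J=\E\big[(u_I-\E_Ju_I)(u_J-\E_Iu_J)\big]\le(6b/m)^2 .
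\]
The equality holds because $\E_Ju_I$ is free of $Z_J$ while $\E_Ju_J=0$, and $\E_Iu_J$ is free of $Z_I$ while $\E_I(u_I-\E_Ju_I)=0$. For each $I$, a fraction at most $9/m$ of the triples $J$ meet $I$, and for these $\E u_Iu_J\le\sigma^2$. Therefore $\E\bar u^2\le9\sigma^2/m+36b^2/m^2$, which gives $\E|\bar u|\le3\sigma/\sqrt m+6b/m$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:measures}}

\begin{proof}[Proof of Proposition~\ref{prop:var}]
Since $\ell$ is affine in its second argument, \eqref{eq:cond} gives $\P^3\ell(G,W)=\P^3\ell(G,D)$. By convexity, $\ell(G,D)\le\phi(D)=\ell(D,D)$, which proves \eqref{eq:max}. If $\phi'$ is Lipschitz, then $a\mapsto\ell(a,w)$ is absolutely continuous with derivative $(w-a)\phi''(a)$, where $|\phi''|\le L$ almost everywhere. Integrating this derivative gives the second bound in \eqref{eq:lip}. It also gives $|\ell(G,D)-\ell(D,D)|\le L(G-D)^2/2$, and hence the first bound.
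\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eif}]
Take a regular path with score $s$. Factoring $p_\epsilon-p=(\sqrt{p_\epsilon}-\sqrt p)(\sqrt{p_\epsilon}+\sqrt p)$ and using Cauchy--Schwarz, we get $\|\P_\epsilon-\P-\epsilon s\P\|=o(\epsilon)$. By the product rule,
\begin{equation}
\label{eq:tv}
\|\P_\epsilon^3-\P^3-\epsilon S\P^3\|=o(\epsilon),\qquad S:=s(z_1)+s(z_2)+s(z_3).
\end{equation}
Let $D_\epsilon$ and $h_\epsilon=\ell(D_\epsilon,W)$ be the kernels associated with $\P_\epsilon$. Apply \eqref{eq:max} under $\P_\epsilon$ with $G=D$, and under $\P$ with $G=D_\epsilon$. This gives
\begin{equation}
\label{eq:sandwich}
(\P_\epsilon^3-\P^3)h\ \le\ c\{\theta(\P_\epsilon)-\theta(\P)\}\ \le\ (\P_\epsilon^3-\P^3)h_\epsilon .
\end{equation}
Since $D_\epsilon-D$ is a function of $V$, using \eqref{eq:cond} under both laws yields
\[
\P^3(D_\epsilon-D)^2=(\P^3-\P_\epsilon^3)\big[(D_\epsilon-D)(D_\epsilon-W)\big]\le4\|\P_\epsilon^3-\P^3\|\to0 .
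\]
The function $\ell$ is bounded and uniformly continuous, so $h_\epsilon\to h$ boundedly in $\P^3$-probability, and $\P^3(Sh_\epsilon)\to\P^3(Sh)$. By \eqref{eq:tv}, both ends of \eqref{eq:sandwich} therefore equal $\epsilon\,\P^3(Sh)+o(\epsilon)$. Fubini's theorem and $\P s=0$ give $\P^3(Sh)=\P(s\pi_h)$. Thus $\pi_h/c$ is the EIF.

The explicit formulas are \eqref{eq:pi} written out for $h=\phi(D)+\phi'(D)(W-D)$. With $t=y_3$, the residual $W-D$ equals $e_t(z_1)-\{\ind(y_2\le t)-F(t)\}$ for $\xi_\phi$, and $e_t(z_1)-e_t(z_2)$ for $\Lambda_\phi$. Each of these terms has conditional mean zero given $V$, and drops out when its own observation is integrated. For $\xi_\phi$, the three integrals in the statement, with their signs, are then $h_1$, $h_2-\P^3h$ and $h_3$. For $\Lambda_\phi$, the two integrals are $h_1+h_2$ and $h_3$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:estimation}}

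\begin{proof}[Proof of Proposition~\ref{prop:est}]
Evaluate $\ell(\widehat D_k,W)=\phi(\widehat D_k)+\phi'(\widehat D_k)(W-\widehat D_k)$ at $(Z_i,Z_j,Z_p)$. For $\xi_\phi$, we have $\widehat D_k=q_{ip}-f_p$, which is free of $j$, and $W-\widehat D_k=e_{ip}-\{\ind(Y_j\le Y_p)-f_p\}$. The term in braces sums to zero over $j\in\cI_k$. For $\Lambda_\phi$, we have $\widehat D_k=q_{ip}-q_{jp}$ and $W-\widehat D_k=e_{ip}-e_{jp}$. Interchanging $i$ and $j$ in the sum that contains $e_{jp}$ gives $\widehat M_k^\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $k$ and put $m=n_k$. Condition on the observations outside $\cI_k$, so that $\widehat Q_k$ is fixed, and write $\E'$ for the conditional expectation. Constants $C$ depend only on $\phi$. Let
\[
g:=\ell(\widehat D_k,W)-h,\qquad
R_{n,k}:=\widehat M_k/c-\theta(\P)-\PP_{n,k}\widetilde\theta_\P .
\]
By Proposition~\ref{prop:est}, \eqref{eq:max} and Theorem~\ref{thm:eif},
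\begin{equation}
\label{eq:decomp}
cR_{n,k}=\big\{(\PP_{n,k}^3-\P^3)h-\PP_{n,k}\pi_h\big\}+(\PP_{n,k}^3-\P^3)g+\P^3g .
\end{equation}
Since $\E'\{\widehat F_k(t)-F(t)\}^2\le1/(4m)$ for every $t$, in both rows of \eqref{eq:table} we have
\[
\E'\,\P^3(\widehat D_k-D)^2\le\eta^2:=4\rho_k^2+1/m .
\]
Every realization of $\widehat D_k$ is a $[-1,1]$-valued function of $V$, so \eqref{eq:lip} gives
\[
\E'|\P^3g|\le L\eta^2/2,\qquad\E'\,\P^3g^2\le4L^2\eta^2,\qquad|g|\le4L .
\]
The kernel $\widehat D_k$ depends on the observations in $\cI_k$ through $\widehat F_k$ at most. Replacing one of them thus changes $\widehat D_k$ by at most $1/m$, and $g$ by at most $2L/m$. Apply Lemma~\ref{lem:fixed} to the first term of \eqref{eq:decomp}, and Lemma~\ref{lem:stable} with $b=4L$ to the second. We obtain
\begin{equation}
\label{eq:fold}
\E'|R_{n,k}|\le C\Big(\frac1m+\frac{\eta}{\sqrt m}+\eta^2\Big)\le C\Big(\rho_k^2+\frac1{n_k}\Big).
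\end{equation}

Now $R_n=\sum_k(n_k/n)R_{n,k}$, so taking expectations in \eqref{eq:fold} proves (i). Also by \eqref{eq:fold}, each ratio $\kappa_k:=|R_{n,k}|/(\rho_k^2+1/n_k)$ has expectation at most $C$. Since $|R_n|\le(r_n^2+1/n)\sum_k\kappa_k$, Markov's inequality proves (ii). Part (iii) follows from (ii), Theorem~\ref{thm:eif} and Proposition~\ref{prop:vdv}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:xi}]
Here $c=1/6$, and the summand of $\widehat M_k^\xi$ equals
\[
\big\{2q_{ip}\ind(Y_i\le Y_p)-q_{ip}^2\big\}+f_p^2-2f_p\ind(Y_i\le Y_p).
\]
The last two terms average to $-f_p^2$ over $i$. Almost surely there are no ties, so the $f_p$ run through $1/n_k,2/n_k,\ldots,1$, and $6n_k^{-1}\sum_pf_p^2=2+3/n_k+1/n_k^2$. Hence $\widehat\xi_n^{\,\mathrm{eff}}-\widehat\theta_n=n^{-1}\sum_k(3+1/n_k)$, which lies in $[0,4K/n]$.
\end{proof}

\end{document}
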